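\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\logic}[1]{\mathtt{#1}}
\newcommand{\IQC}{\logic{IQC}}
\newcommand{\QS}{\logic{QS4}}
\newcommand{\MIPC}{\logic{MIPC}}
\newcommand{\MS}{\logic{MS4}}
\newcommand{\Cas}{\logic{M^{+}IPC}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Dn}{{\Downarrow}}

\title{Logics without Modal Companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every superintuitionistic propositional logic has a modal companion. We show that this fails in the presence of quantifiers. We construct a finitely axiomatizable intermediate predicate logic which the G\"odel translation embeds faithfully into no extension of $\QS$. The logic can be chosen to extend first-order G\"odel logic, and its new axiom has two individual variables and at most unary predicate letters. We also construct a finitely axiomatizable extension of the monadic intuitionistic calculus $\MIPC$ without modal companions, and a monadic Heyting algebra which is not the algebra of open elements of any monadic $\logic{S4}$-algebra. In contrast, we prove that every extension of $\MIPC$ containing the monadic Casari formula has a modal companion.
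\end{abstract}

\maketitle

\section*{Introduction}

Dummett and Lemmon \cite{DL} proved that every superintuitionistic propositional logic $\logic L$ has a \emph{modal companion}: a normal extension of $\logic{S4}$ which proves the G\"odel translation of a formula exactly when $\logic L$ proves the formula. The rest of the theory is built on this fact. The companions of $\logic L$ form an interval, and passing to the greatest one yields the Blok-Esakia isomorphism \cite{Blok,Esakia}. N.~Bezhanishvili and Cleani \cite{BCl} used stable canonical rules to prove such results uniformly for rule systems in three signatures. They proposed extending the theory to further signatures, among them those with a primitive possibility operator. In each of their settings the existence of companions is the easy part, since an intuitionistic algebra can be recovered from its free Boolean extension.

With quantifiers this argument breaks down, because the existential quantifier need not extend to the free Boolean extension. The translation still embeds the intuitionistic predicate calculus $\IQC$ into $\QS$ \cite{RS}, and its one-variable fragment $\MIPC$ into the monadic modal logic $\MS$ \cite{FS}. More generally, a Kripke complete logic has a companion, namely the modal logic of its frames. But Kripke incompleteness is common among predicate logics. Flagg and Friedman \cite{FF} gave a syntactic method for proving faithfulness over particular theories. A companion of a \emph{logic}, however, must also contain the instances of the translated axioms by arbitrary modal formulae.

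The closest earlier work is that of G.~Bezhanishvili and Carai, who showed that the Blok-Esakia theorem fails for extensions of $\MIPC$ \cite{BCa} and that $\MIPC$ has no greatest companion \cite{BCb}. These results concern how the companions of a logic are arranged. As far as we know it has remained open, for predicate logics and for monadic logics alike, whether every logic has a companion at all. See \cite[Sec.~2.11]{GSS} and \cite{BCa} for discussion of the two settings.

In this paper we answer both questions in the negative. We first give a two-variable sentence whose addition to $\IQC$, or to first-order G\"odel logic, produces a logic without companions (Theorem~\ref{thm:pred}). We then give a formula with the same effect over $\MIPC$ (Theorem~\ref{thm:mon}). The two constructions share a plan. A modal formula defines a new open predicate, some of whose properties can be stated intuitionistically. We build a model in which no admissible predicate has these properties, and turn this fact into an axiom. Omitting a set from a general frame is the classical way of proving Kripke incompleteness \cite{Fine74,Thomason}. What is needed here is that the omitted set be definable in every modal extension.

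We also prove a positive result. Every extension of $\MIPC$ containing the monadic Casari formula has a companion (Theorem~\ref{thm:cas}), whether or not it is Kripke complete. This is the formula under which monadic intuitionistic logic admits a provability interpretation \cite{BBI}. The proof replaces the modal formulae substituted in a derivation by intuitionistic ones. It combines a variant of selective filtration \cite{Fine85} with an idea from Ghilardi's work on unification \cite{Ghilardi}: a valuation constructed from the top down is definable if it repeats earlier values whenever it can.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the logics and their semantics, and Section~\ref{sec:trans} isolates the obstruction to the existence of companions. We construct the predicate counterexample in Section~\ref{sec:pred} and the monadic one in Section~\ref{sec:mon}. Section~\ref{sec:cas} treats the Casari formula, and Section~\ref{sec:concl} lists some remaining questions.

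\section{Preliminaries}\label{sec:prelim}

We refer to \cite{GSS} for predicate logics and to \cite{BBI,BCa} for monadic logics.

\subsection{Predicate Logics}

Our first-order language has countably many predicate letters of each arity $n\geq 0$, and neither function symbols nor equality. A \emph{superintuitionistic (si) predicate logic} is a set of formulae containing $\IQC$ and closed under modus ponens, generalization and substitution of formulae for predicate letters. As usual, the substituted formulae may contain parameters. The logic is \emph{intermediate} if it is contained in classical logic. A \emph{modal predicate logic} contains $\QS$ and is closed under the same rules and necessitation. We write $\logic L\oplus\alpha$ for the least logic containing $\logic L$ and $\alpha$. \emph{First-order G\"odel logic} is
\[
\logic G:=\IQC\oplus (p\to q)\lor(q\to p)\oplus \forall x(p\lor A(x))\to p\lor\forall xA(x).
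\]

\subsection{Monadic Logics}

The \emph{monadic} language adds unary connectives $\forall$ and $\exists$ to the intuitionistic propositional language. The logic $\MIPC$ consists of the formulae that become theorems of $\IQC$ when their variables are read as unary predicates of one fixed individual variable. A \emph{monadic si logic} is an extension of $\MIPC$ closed under modus ponens, substitution and the rule $\varphi/\forall\varphi$. The algebraic models of $\MIPC$ are the \emph{monadic Heyting algebras}.

The logic $\MS$ is the classical normal bimodal logic with the $\logic{S4}$ axioms for $\square$, the $\logic{S5}$ axioms for $\forall$, and the axiom $\square\forall p\to\forall\square p$. Here $\exists$ abbreviates $\neg\forall\neg$. A \emph{monadic modal logic} is a normal extension of $\MS$.

\subsection{Kripke Semantics for Monadic Logics}

An \emph{$\MS$-frame} is a triple $(X,R,E)$, where $R$ is a preorder, $E$ is an equivalence relation, and
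\begin{equation}\label{eq:comm}
xEy\text{ and }yRz\quad\text{imply}\quad xRx'\text{ and }x'Ez\text{ for some }x'.
\end{equation}
Interpreting $\square$ by $R$ and $\forall$ by $E$ validates $\MS$.

An \emph{$\MIPC$-frame} is an $\MS$-frame $(X,\leq,E)$ whose preorder is a partial order. We call the $E$-classes \emph{worlds} and write $E(x)$ for the world of $x$. For worlds $W,W'$ we put $W\leq W'$ if some point of $W$ lies below a point of $W'$. By \eqref{eq:comm}, every point of $W$ then does. Variables are interpreted by upsets and the propositional connectives as usual. A point $x$ forces $\exists\varphi$ if some point of $E(x)$ forces $\varphi$, and it forces $\forall\varphi$ if all points of all worlds $W\geq E(x)$ force $\varphi$. The upsets form a monadic Heyting algebra under these operations.

An $\MIPC$-frame is \emph{clean} if it is finite and its worlds are antichains. The worlds of a clean frame are partially ordered, and $x<y$ implies $E(x)<E(y)$. Adding the \emph{monadic Casari formula} to $\MIPC$ gives the logic
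\[
\Cas:=\MIPC\oplus\forall((p\to\forall p)\to\forall p)\to\forall p .
\]
We shall use its finite model property in the following form.

\begin{theorem}[\cite{BBI}]\label{thm:fmp}
A monadic formula belongs to $\Cas$ iff it is valid in all clean frames.
\end{theorem}

\section{Translations and Companions}\label{sec:trans}

The \emph{G\"odel translation} $T$ prefixes atomic formulae other than $\bot$ with $\square$, commutes with $\bot,\land,\lor,\exists$, and satisfies
\[
T(\varphi\to\chi)=\square(T\varphi\to T\chi),\qquad T(\forall x\varphi)=\square\forall x\,T\varphi .
\]
The same clauses, without individual variables, define $T$ on monadic formulae.

\begin{convention}
In this section ``logic'' means either predicate logic or monadic logic, and the \emph{base logic} is $\QS$ or $\MS$ accordingly. We write $\chi[\psi/U]$ for the result of substituting $\psi$ for the letter $U$ in $\chi$.
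\end{convention}

\begin{definition}
A modal logic $\logic M$ is a \emph{modal companion} of an si logic $\logic L$ if $\logic L=\{\varphi:T\varphi\in\logic M\}$. We let $\tau\logic L$ be the least modal logic containing $T[\logic L]$.
\end{definition}

Thus $\logic L$ has a companion iff $T\varphi\in\tau\logic L$ implies $\varphi\in\logic L$. Both counterexamples rest on the next observation.

\begin{lemma}[Obstruction lemma]\label{lem:obs}
Let $\kappa,\varphi$ be intuitionistic formulae and let $U$ be a letter not occurring in $\varphi$. Suppose that the base logic proves $T(\kappa)[\psi/U]$ for some modal formula~$\psi$. Then no si logic containing $\kappa\to\varphi$ but not $\varphi$ has a modal companion.
\end{lemma}
\begin{proof}
A companion $\logic M$ of such a logic contains $\square(T\kappa\to T\varphi)$. By substitution and reflexivity it contains $T(\kappa)[\psi/U]\to T\varphi$. Hence $T\varphi\in\logic M$, a contradiction.
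\end{proof}

\section{A Predicate Logic without Companions}\label{sec:pred}

\subsection{Tame Models}

Let $D$ be the group $\ZZ\times\ZZ$, ordered lexicographically. The immediate successor of $d\in D$ is $d+(0,1)$. We enlarge $D$ to a chain $C$ by inserting, for each $k\in\ZZ$, a point $(k,\infty)$ between $\{k\}\times\ZZ$ and $\{k+1\}\times\ZZ$, and by adding a greatest point $\ast$.

A \emph{segment} is a downward closed subset of $C$, and $[w]$ denotes the segment $\{w':w'\leq w\}$. A \emph{limit} is a non-empty segment with no greatest element. By inspection of $C$,
\begin{equation}\label{eq:limit}
\text{every limit is of the form }\{w:w<h\}\text{ for some }h\in C,
\end{equation}
where $h$ is either $\ast$ or a point $(k,\infty)$.

We regard $C$ as a Kripke frame in which $w$ sees $w'$ iff $w'\leq w$, with constant domain $D$. An interpretation assigns to each $n$-ary letter a function from $D^n$ to segments. The set $\|\chi\|$ of points forcing a formula $\chi$ under an assignment is again a segment. The connectives $\land,\forall$ are computed by intersections, and $\lor,\exists$ by unions. The value $\|\chi\to\chi'\|$ is $C$ if $\|\chi\|\subseteq\|\chi'\|$, and is $\|\chi'\|$ otherwise. Every interpretation validates $\logic G$.

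\begin{definition}
A function from $D^n$ to segments is \emph{basic} if it is constant or of the form $\bar x\mapsto[x_i+g]$ with $g\in D$. A \emph{cell} is a subset of $D^n$ defined by finitely many conditions $f_0(\bar x)\subseteq f_1(\bar x)$ or $f_0(\bar x)\subsetneq f_1(\bar x)$ with $f_0,f_1$ basic. A function is \emph{tame} if $D^n$ is covered by finitely many cells, on each of which it agrees with a basic function. An interpretation is \emph{tame} if it assigns a tame function to every letter.
\end{definition}

Since no segment $[d]$ is a limit,
\begin{equation}\label{eq:finite}
\text{only finitely many values of a tame function are limits.}
\end{equation}

\begin{lemma}\label{lem:tame}
Under a tame interpretation, the function $\bar x\mapsto\|\chi(\bar x)\|$ is tame for every formula $\chi$. It remains tame when some of the variables are fixed to be elements of $D$.
\end{lemma}
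\begin{proof}
Adding, permuting, identifying and fixing variables all preserve basic functions, hence tameness. Segments are linearly ordered by inclusion, so the complement of a cell is a finite union of cells. The binary connectives preserve tameness, since we can subdivide cells according to how the two basic functions involved compare.

For the quantifiers it suffices to consider a cell $Q\subseteq D^{n+1}$ and a basic function $f$. Writing $Q_{\bar x}:=\{y:(\bar x,y)\in Q\}$, we must show that
\[
\bar x\mapsto\bigcup_{y\in Q_{\bar x}}f(\bar x,y)\qquad\text{and}\qquad \bar x\mapsto\bigcap_{y\in Q_{\bar x}}f(\bar x,y)
\]
are tame. As $D$ is a discretely ordered group, each condition defining $Q$ either does not depend on $y$ or is equivalent to one of
\[
y\leq x_i+g,\qquad y\in I,\qquad y\geq x_i+g,\qquad y\notin I,
\]
where $I$ is a fixed initial segment of $D$. The first two kinds of condition define initial segments of $D$, and the last two define final segments. We include $D$ itself in both lists.

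Which of two initial segments is smaller, which of two final segments is smaller, and whether an initial segment meets a final one are all decided by statements $x_i+g\leq x_j+g'$ and $x_i+g\in I$. These statements define cells. So $D^n$ is covered by finitely many cells, on each of which either $Q_{\bar x}$ is always empty or $Q_{\bar x}=J\cap K\neq\varnothing$. Here $J$ and $K$ are a fixed initial and a fixed final segment from our lists.

In the first case both functions are constant on the cell. In the second, if $f$ does not involve $y$, both agree with $f$. If $f=[y+g]$, they equal $\bigcup_{y\in J}[y+g]$ and $\bigcap_{y\in K}[y+g]$ respectively, and each of these is a basic function of $\bar x$.
\end{proof}

Let $\logic L_t$ be the set of formulae forced at every point, under every assignment, in every tame interpretation.

\begin{corollary}
$\logic L_t$ is an si predicate logic containing $\logic G$.
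\end{corollary}
\begin{proof}
Only closure under substitution needs comment. Fix a tame interpretation and values for the parameters. By Lemma~\ref{lem:tame}, the substituted formulae define a new tame interpretation. The substitution instance has the value that the original formula has under this new interpretation.
\end{proof}

\subsection{The Axiom}

We use unary letters $A,B,S,U$ and propositional letters $p,r$. Adapting a standard device of G\"odel logic \cite{BPZ}, we abbreviate $(\chi'\to\chi)\to r$ by $\chi\prec\chi'$. Let $\delta$ be the conjunction of the following sentences:
\begin{align*}
&\forall x\,(A(x)\prec B(x)),\\
&\forall x\forall y\,\big((A(y)\to A(x))\lor((B(x)\to A(y))\land(S(x)\prec S(y)))\big),\\
&\forall x\,\big(\exists y(A(y)\leftrightarrow B(x))\land\exists y(B(y)\leftrightarrow A(x))\land\exists y(A(y)\leftrightarrow S(x))\big),\\
&\forall x\,\big((B(x)\to p)\lor(p\prec A(x))\big),\\
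&\exists x\,\big((A(x)\to p)\land(p\prec S(x))\big).
\end{align*}
We put $\varphi_1:=\delta\to r$. Informally, $\delta$ says that the intervals between $A(x)$ and $B(x)$ are steps which fit together, that $S$ is an order-preserving shift, and that $p$ ends in a gap between steps.

For a formula $\chi$ in which $y$ is not free, put
\begin{align*}
F\chi&:=\exists y\,((A(y)\to\chi)\land S(y)),\\
\iota(\chi)&:=\forall y\,\big(U(y)\land(A(y)\to\chi)\land\forall y(B(y)\to A(y)\lor\chi)\to\chi\big).
\end{align*}
Let $\kappa_1$ be the conjunction of the sentences
\begin{gather*}
\forall x\,(A(x)\to U(x)),\qquad
\forall x\forall y\,\big((A(y)\to U(x))\to(B(y)\to U(x))\big),\\
\iota(Fp),\qquad \forall x\,\iota(F\,U(x)).
\end{gather*}
Our axiom is $\alpha_1:=\kappa_1\to\varphi_1$.

The sentence $\kappa_1$ lists properties of the segment that reaches from $A(x)$ to the first point lying in no step. This segment is definable in the modal language, by $\square\psi(x)$ with
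\[
\psi(x):=\square A(x)\lor\exists y\,(\square B(y)\land\neg\square A(y)).
\]

\begin{lemma}\label{lem:modal1}
$\QS$ proves $T(\kappa_1)[\psi/U]$.
\end{lemma}
\begin{proof}
By generalization and necessitation we may disregard outer quantifiers and boxes. For the first conjunct, $\square A(x)\to\square\psi(x)$ follows from transitivity.

For the second, the formula $(\square A(y)\to\square\psi(x))\land\square B(y)\to\psi(x)$ is provable. Indeed, if $\square A(y)$ holds we use reflexivity, and otherwise $y$ witnesses the second disjunct of $\psi(x)$. Normality and transitivity now give
\[
\square(\square A(y)\to\square\psi(x))\to\square(\square B(y)\to\square\psi(x)).
\]

Finally, consider any $\iota(\chi)$ and put $\hat\chi:=T(\chi)[\psi/U]$. By reflexivity, the translated antecedent implies
\[
\psi(y),\qquad \square A(y)\to\hat\chi,\qquad \forall y\,(\square B(y)\to\square A(y)\lor\hat\chi).
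\]
Given the last two formulae, each disjunct of $\psi(y)$ implies $\hat\chi$.
\end{proof}

\begin{lemma}\label{lem:refute1}
$\varphi_1\notin\logic L_t$.
\end{lemma}
\begin{proof}
Consider the tame interpretation given by
\begin{gather*}
\|A(d)\|=[d],\qquad \|B(d)\|=[d+(0,1)],\qquad \|S(d)\|=[d+(1,0)],\\
\|p\|=\{w:w<(0,\infty)\},\qquad \|r\|=C\smallsetminus\{\ast\}.
\end{gather*}
The point $\ast$ forces $\chi\to\chi'$ whenever $\|\chi\|\subseteq\|\chi'\|$, and it forces $\chi\prec\chi'$ whenever $\|\chi\|\subsetneq\|\chi'\|$. It therefore forces each conjunct of $\delta$, with $(0,0)$ witnessing the last one. It does not force $r$.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:valid1}
$\alpha_1\in\logic L_t$.
\end{lemma}
\begin{proof}
Otherwise there are a tame interpretation and a point $w$ which forces $\kappa_1$ and $\delta$ but not $r$. We shall contradict \eqref{eq:finite}.

Write $|\chi|:=\|\chi\|\cap[w]$. Then $w$ forces $\chi\to\chi'$ iff $|\chi|\subseteq|\chi'|$, and if $w$ forces $\chi\prec\chi'$, then $|\chi|\subsetneq|\chi'|$. Let $a(d),b(d),s(d),u(d)$ denote $|A(d)|,|B(d)|,|S(d)|,|U(d)|$. Call a segment $v$ \emph{closed} if $a(e)\subseteq v$ implies $b(e)\subseteq v$ for all $e\in D$. Call a pair $(v,d)$ \emph{good} if $v$ is closed and $a(d)\subseteq v\subsetneq s(d)$. From $\delta$ we obtain the following.
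\begin{enumerate}
\item[(a)] $a(d)\subsetneq b(d)$ for all $d$.
\item[(b)] If $a(d)\subsetneq a(e)$, then $b(d)\subseteq a(e)$ and $s(d)\subsetneq s(e)$.
\item[(c)] All values of $b$ and $s$ are values of $a$, and all values of $a$ are values of $b$.
\item[(d)] $(|p|,d_0)$ is good for some $d_0$.
\end{enumerate}
For a segment $v$ let $v^+:=\bigcup\{s(e):a(e)\subseteq v\}$.

\smallskip
\emph{Claim 1. If $(v,d)$ is good and $a(d')=s(d)$, then $v^+$ is a closed limit and $s(d)\subseteq v^+\subsetneq s(d')$.}

Clearly $s(d)\subseteq v^+$, so $v^+$ is non-empty. Whenever $a(e)\subseteq v$, choose $e^*$ with $a(e^*)=b(e)$. Then $a(e)\subsetneq a(e^*)\subseteq v$, so $s(e)\subsetneq s(e^*)\subseteq v^+$ by (b). Thus none of the segments $s(e)$ making up $v^+$ is the largest, and $v^+$ is a limit.

Suppose $a(c)\subseteq v^+$, and write $a(c)=b(c')$. Then $a(c')\subsetneq v^+$, so $a(c')\subsetneq s(e)$ for some $e$ with $a(e)\subseteq v$. Both $s(e)$ and $s(e^*)$ are values of $a$. Hence (b) gives first $a(c)=b(c')\subseteq s(e)\subsetneq s(e^*)$, and then $b(c)\subseteq s(e^*)\subseteq v^+$. So $v^+$ is closed.

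If $a(e)\subseteq v$, then $a(e)\subsetneq s(d)=a(d')$, and so $s(e)\subseteq s(d')$. Hence $v^+\subseteq s(d')$. The inclusion is proper because $s(d')$ is not closed, by (a) and (c).

\smallskip
\emph{Claim 2. Let $\chi$ be $p$ or $U(d)$, and let $v:=|\chi|$. If $(v,d)$ is good and $a(d')=s(d)$, then $\|F\chi\|=v^+$ and $(u(d'),d')$ is good.}

The value $|(A(e)\to\chi)\land S(e)|$ is $s(e)$ if $a(e)\subseteq v$. Otherwise it is contained in $v$, hence in $s(d)$. So $|F\chi|=v^+$. By Claim~1 this segment omits $w$, so it also equals $\|F\chi\|$.

By \eqref{eq:limit} there is $h\leq w$ with $v^+=\{w':w'<h\}$. We check that $h$ forces $\forall y(B(y)\to A(y)\lor F\chi)$. All points $w'<h$ force $F\chi$, so only $h$ itself needs attention. If $h\in b(e)\smallsetminus a(e)$, then $a(e)\subseteq v^+$. Since $v^+$ is closed, this gives $h\in v^+$, which is false.

The point $h$ also forces $A(d')\to F\chi$, because $a(d')=s(d)\subseteq v^+$. It forces $\iota(F\chi)$, because $w$ forces $\kappa_1$. As $h$ does not force $F\chi$, it cannot force $U(d')$. Therefore $u(d')\subseteq v^+\subsetneq s(d')$. By the first two conjuncts of $\kappa_1$, the segment $u(d')$ contains $a(d')$ and is closed. This proves the claim.

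\smallskip
Starting from $d_0$, use (c) to choose $d_{n+1}$ with $a(d_{n+1})=s(d_n)$. By (d) and Claim~2, the pair $(u(d_n),d_n)$ is good for every $n\geq 1$. By both claims, the segments $v_n:=\|F\,U(d_n)\|$ for $n\geq 1$ are limits and satisfy $v_n\subsetneq s(d_{n+1})\subseteq v_{n+1}$. So the function $d\mapsto\|F\,U(d)\|$ has infinitely many limits among its values. It is tame by Lemma~\ref{lem:tame}, contradicting \eqref{eq:finite}.
\end{proof}

\subsection{Main Results}

\begin{theorem}\label{thm:pred}
No si predicate logic $\logic L$ with $\alpha_1\in\logic L\subseteq\logic L_t$ has a modal companion. In particular, $\IQC\oplus\alpha_1$ and $\logic G\oplus\alpha_1$ are finitely axiomatizable intermediate predicate logics without modal companions.
\end{theorem}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:obs}, \ref{lem:modal1} and~\ref{lem:refute1}. By Lemma~\ref{lem:valid1}, it applies to the two logics named. They are intermediate because $\varphi_1$ is classically valid: if $r$ is false, the first and third conjuncts of $\delta$ contradict each other.
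\end{proof}

Let $\logic{LC}$ be the propositional logic of chains.

\begin{corollary}
Every si propositional logic $\logic J\subseteq\logic{LC}$ is the propositional fragment of an intermediate predicate logic without modal companions. Hence there are continuum many intermediate predicate logics without modal companions.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:pred} applies to $\logic L:=\IQC\oplus\logic J\oplus\alpha_1$. Erasing quantifiers and individual variables turns $\delta$ into a formula implying both $(B\to A)\to r$ and $A\leftrightarrow B$, and hence $r$. So it turns $\alpha_1$ into an intuitionistic theorem, and every theorem of $\logic L$ into a theorem of $\logic J$. Thus $\logic J$ is the propositional fragment of $\logic L$. There are continuum many choices of $\logic J$, since the Jankov formulae of non-linear finite rooted frames belong to $\logic{LC}$ and include an infinite independent family \cite{Jankov}.
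\end{proof}

\begin{remark}
The identity relation on $D$ is a tame predicate, so the same proof applies to logics with equality. Moreover, Lemma~\ref{lem:obs} uses only that $\logic M$ contains the base logic and is closed under substitution and modus ponens. So allowing non-normal companions does not help.
\end{remark}

\section{A Monadic Logic without Companions}\label{sec:mon}

The monadic counterexample comes from a different source. The modal formula $\square(q\lor\forall b)$ behaves like the intuitionistic formula $\forall y(q(x)\lor b(y))$, which needs two individual variables. We construct a monadic Heyting algebra in which the set it defines is missing.

\subsection{The Algebra}

Let $\mathfrak X$ be the frame with worlds
\[
W_\top:=\{m_0,m_1,m_2,m_3\},\qquad W_i:=\{x_i,y_i,z_i\}\quad(i\in\omega),\qquad W_\bot:=\{o\}.
\]
Its partial order has least element $o$ and is otherwise generated by
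\begin{gather*}
x_i<y_i,\qquad y_{i+1}<z_i,\qquad z_{i+1}<z_i,\qquad z_0<m_0,\qquad y_i<m_0,\qquad y_i<m_1,\\
x_i<m_2\ \text{ for even }i,\qquad x_i<m_3\ \text{ for odd }i.
\end{gather*}
The worlds form a chain $W_\top>W_0>W_1>\dots>W_\bot$. Condition \eqref{eq:comm} holds, because every point of $W_i$ lies below $m_0$ and below each $z_j$ with $j<i$. The points strictly above $y_i$ are $m_0$, $m_1$ and the $z_j$ with $j<i$.

Let $\mathfrak H$ consist of the upsets of $\mathfrak X$ that contain either finitely many or all but finitely many of the points $y_i$.

\begin{lemma}
$\mathfrak H$ is a subalgebra of the monadic Heyting algebra of upsets of $\mathfrak X$.
\end{lemma}
\begin{proof}
Closure under the lattice operations is clear. Let $G,G'\in\mathfrak H$. The point $y_i$ belongs to $G\to G'$ iff $G\smallsetminus G'$ contains none of $y_i$, $m_0$, $m_1$ and $z_j$ ($j<i$). This condition is eventually constant in $i$. The sets $\forall G$ and $\exists G$ are upward closed unions of worlds, so each contains finitely many or all of the $W_i$.
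\end{proof}

\subsection{The Axiom}

We use variables $p_0,p_1,p_2,p_3,u$ and the abbreviations
\begin{gather*}
n_j:=\neg p_j,\qquad q:=n_0\lor n_1,\qquad b:=q\lor n_2,\qquad v:=\forall\theta,\\
\theta:=\big(n_2\lor(n_2\land n_3\land u\to q)\big)\land\big(n_3\lor(n_2\land n_3\to u\lor q)\big).
\end{gather*}
Our axiom is $\alpha_2:=\kappa_2\to\varphi_2$, where
\begin{align*}
\kappa_2&:=(q\leftrightarrow v)\to(u\leftrightarrow\forall(b\lor v)),\\
\varphi_2&:=\bigwedge_{j<k\leq 3}\neg(p_j\land p_k)\to n_2\lor n_3\lor(n_2\land n_3\to q).
\end{align*}

\begin{lemma}\label{lem:modal2}
$\MS$ proves $T(\kappa_2)[\psi/u]$ for $\psi:=Tq\lor\forall Tb$.
\end{lemma}
\begin{proof}
The formula $\hat v:=T(v)[\psi/u]$ has the form $\square\forall\chi$. Since $\square\forall\chi\to\square\forall\forall\chi$ and $\square\forall\forall\chi\to\forall\square\forall\chi$ are provable, so is $\hat v\leftrightarrow\forall\hat v$. By the $\logic{S5}$ axioms, $\forall(Tb\lor\hat v)$ is then equivalent to $\hat v\lor\forall Tb$. Hence $Tq\leftrightarrow\hat v$ implies $\psi\leftrightarrow\forall(Tb\lor\hat v)$. Normality and transitivity give
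\[
\square(Tq\leftrightarrow\hat v)\to\square\big(\square\psi\leftrightarrow\square\forall(Tb\lor\hat v)\big),
\]
and the necessitation of this formula is equivalent to $T(\kappa_2)[\psi/u]$.
\end{proof}

\begin{lemma}\label{lem:valid2}
$\mathfrak H$ validates $\alpha_2$ and refutes $\varphi_2$.
\end{lemma}
\begin{proof}
Interpreting $p_j$ by $\{m_j\}$ refutes $\varphi_2$ at $o$, since $y_0$ forces $n_2\land n_3$ but not $q$.

Suppose a valuation in $\mathfrak H$ refutes $\alpha_2$. Then some point forces $\kappa_2$ and the antecedent of $\varphi_2$, but not the consequent of $\varphi_2$. It forces none of the $n_j$, so it lies below four distinct maximal points. Hence it is $o$, and each $p_j$ holds at exactly one maximal point $\mu_j$. The formula $n_j$ fails exactly at the points below $\mu_j$.

Some point forces $n_2\land n_3$ but not $q$, so the maximal points above it are exactly $\mu_0$ and $\mu_1$. Only the $y_i$ lie below exactly two maximal points. Thus $\{\mu_0,\mu_1\}=\{m_0,m_1\}$ and $\{\mu_2,\mu_3\}=\{m_2,m_3\}$. It follows that $q$ holds exactly at the points $m_j$ and $z_i$.

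Let $I:=\{i:x_i<\mu_2\}$, which is the set of even numbers or the set of odd numbers. Then $b$ holds throughout $W_i$ iff $i\notin I$. Call $i$ \emph{right} if
\[
y_i\text{ forces }u\iff i\notin I,
\]
and \emph{wrong} otherwise. The formula $\theta$ holds at the $m_j$ and $z_i$, where $q$ holds, and at the $y_i$, where $n_2$ and $n_3$ hold. The only point above $x_i$ that forces $n_2\land n_3$ but not $q$ is $y_i$. Moreover, $x_i$ forces $n_3$ but not $n_2$ if $i\in I$, and $n_2$ but not $n_3$ otherwise. So $x_i$ forces $\theta$ iff $i$ is right.

Since the value of $u$ lies in $\mathfrak H$, there is a least wrong number $l$. Then $v$ holds exactly in the worlds strictly above $W_l$. Both $q$ and $v$ fail at $y_l$ and hold at all points strictly above it, so $y_l$ forces $q\leftrightarrow v$. By $\kappa_2$, the point $y_l$ forces $u$ iff it forces $\forall(b\lor v)$. This happens iff $b$ holds throughout $W_l$, that is, iff $l\notin I$. So $l$ is right, a contradiction.
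\end{proof}

\begin{theorem}\label{thm:mon}
No monadic si logic that contains $\alpha_2$ and is valid in $\mathfrak H$ has a modal companion. In particular, $\MIPC\oplus\alpha_2$ has none.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:obs}, \ref{lem:modal2} and~\ref{lem:valid2}.
\end{proof}

Note that $\varphi_2$ contains no quantifiers. So no modal logic containing $T\alpha_2$ gets even the propositional fragment of $\MIPC\oplus\alpha_2$ right.

\begin{corollary}
$\mathfrak H$ is not isomorphic to the algebra of open elements of any $\MS$-algebra.
\end{corollary}
\begin{proof}
An $\MS$-algebra validates $T\varphi$ iff its algebra of open elements validates $\varphi$ \cite[Thm.~5]{FS}. The logic of such an $\MS$-algebra would therefore be a companion of the logic of $\mathfrak H$.
\end{proof}

\section{Companions of Logics with the Casari Formula}\label{sec:cas}

The frame $\mathfrak X$ has comparable points $x_i<y_i$ in a single world. We now show that excluding this by the Casari formula restores the existence of companions.

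\begin{theorem}\label{thm:cas}
If $\logic L$ is a monadic si logic containing $\Cas$, then $\tau\logic L$ is a modal companion of $\logic L$.
\end{theorem}

Fix such a logic $\logic L$ and a formula $\varphi$, in variables $\bar p$, with $T\varphi\in\tau\logic L$. We must show that $\varphi\in\logic L$.

\subsection{Correct Worlds}

A derivation of $T\varphi$ uses finitely many substitution instances of formulae in $T[\logic L]$. Renaming variables apart and taking a conjunction, we find a formula $\alpha\in\logic L$ in new variables $u_1,\dots,u_k$, and modal formulae $\psi_1,\dots,\psi_k$, such that
\begin{equation}\label{eq:global}
T\varphi\text{ holds throughout every $\MS$-model throughout which }T(\alpha)[\bar\psi/\bar u]\text{ holds.}
\end{equation}
Substituting $\bot$ for other variables, we may assume that the $\psi_i$ contain only variables from $\bar p$. Adding variables that do not occur in $\alpha$ and reordering, we may also assume that each subformula of $\psi_i$ beginning with $\square$ is $\square\psi_j$ for some $j<i$. Let $\psi_i^\circ$ result from $\psi_i$ by replacing each maximal such subformula by the corresponding $u_j$. This formula contains no $\square$. We evaluate it classically, with $\forall$ ranging over the current world.

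In the rest of this section, a \emph{model} is a clean frame with upsets interpreting $\bar p$, and a \emph{valuation} on a model assigns upsets to $\bar u$. Let $\Theta$ consist of $\bar p$, $\bar u$ and the subformulae of $\alpha$ and $\varphi$. We write $P(x)$ for the set of variables from $\bar p$ true at $x$. Given a valuation, the \emph{type} $t(x)$ is the set of formulae in $\Theta$ forced at $x$, and $N(x):=\{t(y):y>x\}$.

\begin{definition}
A world $W$ is \emph{critical} if it realizes a type that is realized in no strictly higher world. It is \emph{correct} if, for all $x\in W$ and all $i$,
\[
x\text{ forces }u_i\iff x\text{ satisfies }\psi_i^\circ\text{ and every }y>x\text{ forces }u_i .
\]
\end{definition}

By recursion on $i$, a valuation on the worlds strictly above $W$ has a unique extension to $W$ that makes $W$ correct.

\begin{lemma}[Selection lemma]\label{lem:sel}
Suppose all critical worlds are correct and $\alpha$ is forced at every point. Then $\varphi$ is forced at every point.
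\end{lemma}
\begin{proof}
Let $Y$ be the union of the critical worlds. For any point $x$, choose a maximal world $W\geq E(x)$ realizing $t(x)$, and a point $x^*\in W$ of that type. Then $x^*\in Y$.

For $x,y\in Y$, put $xRy$ iff $t(x)\subseteq t(y)$ and $E(x)\leq E(y)$. This preorder contains the restriction of $\leq$ to $Y$, so $(Y,R,E)$ satisfies \eqref{eq:comm}. Interpreting $\bar p$ as before, we obtain an $\MS$-model.

We show by induction on $i$ that $\square\psi_i$ holds at $x\in Y$ iff $x$ forces $u_i$. By the induction hypothesis, $\psi_i$ and $\psi_i^\circ$ hold at the same points of $Y$. If $x$ forces $u_i$ and $xRy$, then $y$ forces $u_i$, and so satisfies $\psi_i^\circ$ by correctness. If $x$ does not force $u_i$, choose $y\in Y$ with $xRy$ which does not force $u_i$, with $E(y)$ maximal. Were $\psi_i^\circ$ true at $y$, correctness would give a point $z>y$ not forcing $u_i$. Then $z^*$ would contradict the maximality of $E(y)$. So $\psi_i$ fails at $y$.

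Next we show by induction on $\beta\in\Theta$ that $T(\beta)[\bar\psi/\bar u]$ holds at $x\in Y$ iff $x$ forces $\beta$. For the $u_i$ this was just proved. The cases of $\bar p$, $\bot$, $\land$, $\lor$ and $\exists$ are immediate, as $R$ preserves types and $Y$ is a union of worlds. If $x$ forces $\beta\to\gamma$ or $\forall\beta$, then so do its $R$-successors, and the translation holds at $x$.

If $x$ does not force $\beta\to\gamma$, take $z\geq x$ forcing $\beta$ but not $\gamma$. Then $xRz^*$, so the translation fails at $x$. If $x$ does not force $\forall\beta$, take $z$ not forcing $\beta$ with $E(z)\geq E(x)$. There is $y\geq x$ in $E(z^*)$, and $xRyEz^*$ shows that the translation fails at $x$.

Now $T(\alpha)[\bar\psi/\bar u]$ holds throughout $Y$, hence so does $T\varphi$ by \eqref{eq:global}. Thus $\varphi\in t(x^*)=t(x)$ for every point $x$.
\end{proof}

It remains to find a valuation that makes the critical worlds correct and is given by intuitionistic formulae. We shall use our freedom at the other worlds to repeat earlier values.

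\subsection{Redundant Worlds}

The \emph{profile} of a world $W$ is the pair $(c,d)$, where $c$ is the set of types realized in worlds $\geq W$, and $d$ is the set of all subsets of types realized in $W$. We order pairs of families of subsets of $\Theta$ by
\[
(c,d)\leq(c',d')\iff c\supseteq c'\text{ and }d\subseteq d'.
\]
These pairs form a finite poset, and higher worlds have higher or equal profiles. A pair $\pi=(c,d)$ \emph{prescribes} $\forall\beta\in\Theta$ if $\beta$ belongs to all members of $c$, and it prescribes $\exists\beta\in\Theta$ if $\{\beta\}\in d$. We call the formulae of these two forms \emph{quantified}. The quantified formulae forced in a world are those prescribed by its profile.

Let $P\subseteq\bar p$ and let $N$ be a non-empty family of subsets of $\Theta$. We say that $\lambda\subseteq\Theta$ \emph{fits} $(P,N,\pi)$ if the following conditions hold:
\begin{enumerate}
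\item $\lambda\subseteq\bigcap N$ and $\lambda\cap\bar p=P$;
\item the quantified formulae in $\lambda$ are those prescribed by $\pi$;
\item $\lambda$ obeys the forcing clauses for $\bot,\land,\lor$, and for $\beta\to\gamma\in\Theta$ we have $\beta\to\gamma\in\lambda$ iff $\beta\to\gamma\in\bigcap N$ and either $\beta\notin\lambda$ or $\gamma\in\lambda$.
\end{enumerate}
For each $\pi=(c,d)$ we fix a function $f_\pi$ as follows. If $N$ has a least element $\lambda$ and $\lambda\cap\bar p=P$, then $f_\pi(P,N):=\lambda$. Otherwise $f_\pi(P,N)$ is a chosen member of $c$ that fits $(P,N,\pi)$ if there is one, and is $P$ if there is none.

Suppose a valuation is given on the worlds strictly above $W$. We call $W$ \emph{redundant} if some extension to $W$ gives $W$ the same profile $\pi$ as a strictly higher world. In that case $\pi$ is the least profile of a strictly higher world, so it does not depend on the extension.

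\begin{lemma}[Repetition lemma]\label{lem:rep}
Let $W$ be redundant with profile $\pi$. For $x\in W$ put $\lambda_x:=f_\pi(P(x),N(x))$, and let $x$ force $u_i$ iff $u_i\in\lambda_x$. This defines an extension of the valuation under which each $x\in W$ has type $\lambda_x$ and $W$ has profile~$\pi$.
\end{lemma}
\begin{proof}
Write $\pi=(c,d)$ and let $W^+>W$ have profile $\pi$. Then $c$ is the set of types realized strictly above $W$. For $x\in W$ choose $x^+>x$ in $W^+$. Let $t_0(x)$ be the type of $x$ under an extension witnessing redundancy. It belongs to $c$ and fits $(P(x),N(x),\pi)$.

We claim that the same is true of $\lambda_x$. This is clear unless $\lambda_x$ is given by the first clause in the definition of $f_\pi$. In that case it is the least element of $N(x)$, so it belongs to $c$ and satisfies (1). It satisfies (3) because it is also the type of a point. It satisfies (2) because $t_0(x)\subseteq\lambda_x\subseteq t(x^+)$. In particular, (1) shows that each $u_i$ is interpreted by an upset.

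Next, $d$ is the set of all subsets of the sets $\lambda_x$. Indeed, $\lambda_x\subseteq t(x^+)\in d$. Conversely, a maximal member $\mu$ of $d$ equals $t_0(x)$ for some $x\in W$. Then $\mu\subseteq t(x^+)\in d$, so $t(x^+)=\mu$. Hence $\mu$ is the least element of $N(x)$, and $\mu\cap\bar p=P(x)$. So $\lambda_x=\mu$.

We now show by induction on $\beta\in\Theta$ that $x\in W$ forces $\beta$ iff $\beta\in\lambda_x$. Variables and propositional connectives are handled by (1) and (3). The formula $\exists\beta$ is forced in $W$ iff $\beta$ lies in some $\lambda_x$, that is, iff $\{\beta\}\in d$. Since all $\lambda_x$ belong to $c$, the formula $\forall\beta$ is forced in $W$ iff $\beta$ lies in all members of $c$. By (2), this completes the induction. The profile of $W$ is therefore $(c,d)$.
\end{proof}

We define a valuation $V$ on every model by recursion from the top. On a redundant world we use the extension of Lemma~\ref{lem:rep}, and on any other world we use the correct extension. A redundant world then realizes no new type. So under $V$ all critical worlds are correct.

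\subsection{Definability}

An assignment of a set of points to each model is \emph{definable} if one Boolean combination of monadic formulae in $\bar p$ defines it in all models. A function on points with values in a fixed finite set is definable if its fibres are.

Let $\dn S$ be the set of points below a point of $S$. Let $\Dn S$ be the union of the worlds $W$ such that some world $\geq W$ meets $S$. Both operations preserve unions. Moreover, $\dn(\beta\smallsetminus\gamma)$ is the complement of $\beta\to\gamma$, and $\Dn(\beta\smallsetminus\gamma)$ is the complement of $\forall(\beta\to\gamma)$. So both operations preserve definability.

It also follows that the largest upset contained in a definable set is defined by a single formula. Hence, if a valuation is definable, then so are the type of a point and the profile of its world.

\begin{lemma}\label{lem:auto}
Let $Z$ be a definable upset, and let $Z^+$ consist of $Z$ and the maximal points outside $Z$. Let $g$ be the type function of a definable valuation. Define $t^*$ by recursion from the top, putting $t^*(x):=g(x)$ for $x\in Z^+$ and
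\[
t^*(x):=f_\pi\big(P(x),\{t^*(y):y>x\}\big)\qquad\text{for }x\notin Z^+.
\]
Then $t^*$ is monotone and definable.
\end{lemma}
\begin{proof}
Induction from the top shows that $t^*(x)\cap\bar p=P(x)$ and that $t^*$ is monotone. So $t^*(x)$ is the least element of $\ell(x):=\{t^*(y):y\geq x\}$. It suffices to show that $\{x\notin Z:\ell(x)=L\}$ is definable for each family $L$ with a least element $\lambda$. We use induction on $|L|$.

Put $Z':=Z\cup\{x:\ell(x)\subsetneq L\}$. By the induction hypothesis, $Z'$ is a definable upset on which $t^*$ is definable. Hence $N'(x):=\{t^*(y):y\geq x,\ y\in Z'\}$ is a definable function. Let $x$ be maximal outside $Z'$. Then $t^*(x)$ is $g(x)$ if $x\notin\dn(Z'\smallsetminus Z)$, and is $f_\pi(P(x),N'(x))$ otherwise. So there is a definable function $\ell'$ that agrees with $\ell$ at all maximal points outside $Z'$.

We claim that a point $x\notin Z'$ has $\ell(x)=L$ iff every $y\geq x$ outside $Z'$ satisfies
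\[
P(y)=\lambda\cap\bar p,\qquad N'(y)\subseteq L,\qquad y\in\dn\{z\notin Z':\ell'(z)=L\}.
\]
This condition is definable, so the claim completes the proof.

If $\ell(x)=L$, then $\ell(y)=L$ for all $y\geq x$ outside $Z'$, and the three requirements follow. Conversely, assume the requirements. We show by induction from the top that $\ell(y)=L$ for all $y\geq x$ outside $Z'$. If $y$ is maximal outside $Z'$, then $\ell(y)=\ell'(y)=L$. Otherwise $y\notin Z^+$, and $\{t^*(z):z>y\}=L$ by the induction hypothesis and $N'(y)\subseteq L$. The first clause in the definition of $f_\pi$ gives $t^*(y)=\lambda$, so $\ell(y)=L$.
\end{proof}

\begin{lemma}[Definability lemma]\label{lem:def}
The valuation $V$ is definable.
\end{lemma}
\begin{proof}
Let $X_\pi$ be the union of the worlds that have profile $\pi$ under $V$. We show by downward induction on $\pi$ that $X_\pi$ and the sets $V(u_i)\cap X_\pi$ are definable. By the induction hypothesis, $Z:=\bigcup_{\pi'>\pi}X_{\pi'}$ is a definable upset on which $V$ is definable. Let $M$ be the union of the maximal worlds outside $Z$. Since the frame is clean, $M$ is the set of maximal points outside $Z$. No world in $M$ is redundant, for it would have the profile of a world in $Z$ and so lie in $Z$. Hence the worlds in $M$ are correct.

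We first find a definable valuation that agrees with $V$ on $Z\cup M$, treating $u_1,\dots,u_k$ in turn. Suppose a definable set $S$ agrees on $M$ with the classical truth set of a formula $\chi$. Then the complement of $\Dn(X\smallsetminus(S\cup Z))$ agrees on $M$ with that of $\forall\chi$. So, having treated the $u_j$ with $j<i$, we obtain a definable set $S_i$ that agrees on $M$ with the truth set of $\psi_i^\circ$. By correctness, the definable set
\[
(V(u_i)\cap Z)\cup\Big(S_i\smallsetminus\big(Z\cup\dn(Z\smallsetminus V(u_i))\big)\Big)
\]
agrees with $V(u_i)$ on $Z\cup M$. So does the largest upset it contains, since $Z\cup M$ is an upset. We take this upset as the value of $u_i$.

Let $g$ be the type function of this valuation, and let $t^*$ be given by Lemma~\ref{lem:auto}. Then $V^*(u_i):=\{x:u_i\in t^*(x)\}$ is a definable valuation. It agrees with $V$ on $Z\cup M$, where $t^*$ is the type function of both.

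Suppose a world $W$ outside $Z$ has profile $\pi$ under one of $V$ and $V^*$. Each world of $M$ above $W$ has the same profile under both valuations. That profile is at least $\pi$ and not greater than $\pi$, so it equals $\pi$. Every world $W'\geq W$ outside $Z$ lies between $W$ and a world of $M$. So it too has profile $\pi$ under the valuation in question.

We show by induction from the top that $V$ and $V^*$ agree on each such $W'$, with type function $t^*$. This is known if $W'\subseteq M$. Otherwise $V$ and $V^*$ agree strictly above $W'$, and one of them witnesses that $W'$ is redundant with profile $\pi$. By Lemma~\ref{lem:rep} and the definition of $V$, the type of $x\in W'$ under $V$ is $f_\pi(P(x),N(x))=t^*(x)$. Hence $V$ and $V^*$ agree on $W'$.

Consequently $X_\pi$ is the union of the worlds outside $Z$ that have profile $\pi$ under $V^*$, and $V$ agrees with $V^*$ on $X_\pi$. As $V^*$ is definable, the induction step is complete.
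\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cas}]
By Lemma~\ref{lem:def}, there are monadic formulae $s_1,\dots,s_k$ in $\bar p$ that define $V(u_1),\dots,V(u_k)$ in all models. Put $\alpha':=\alpha[\bar s/\bar u]$. By Lemma~\ref{lem:sel}, $\varphi$ is forced throughout every model throughout which $\alpha'$ is forced. If a point $x$ forces $\forall\alpha'$, this applies to the submodel formed by the worlds $\geq E(x)$, so $x$ forces $\varphi$.

Thus $\forall\alpha'\to\varphi$ is valid in all clean frames, and it belongs to $\Cas\subseteq\logic L$ by Theorem~\ref{thm:fmp}. Since $\alpha\in\logic L$, also $\forall\alpha'\in\logic L$. Therefore $\varphi\in\logic L$.
\end{proof}

\section{Conclusion and Further Work}\label{sec:concl}

We have shown that the existence of modal companions does not survive the addition of quantifiers. It fails with one individual variable, and with two it fails even in the presence of linearity and constant domains. In the one-variable case the Casari formula restores it.

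Our monadic results concern the translation in which $\exists$ is the Boolean dual of $\forall$. They do not conflict with the embeddings of Wolter and Zakharyaschev \cite{WZ}, where each intuitionistic modality is translated by its own classical operator.

We mention three questions. First, does every predicate logic containing the predicate Casari formula have a companion? Our tame models do not validate this formula. Second, does $\IQC\oplus\logic J$ have a companion for every si propositional logic $\logic J$? Third, the logics that have companions are the fixed points of the operator $\logic L\mapsto\{\varphi:T\varphi\in\tau\logic L\}$. Lemma~\ref{lem:obs} supplies rules under which these logics are closed, and it would be interesting to find a transparent complete list of such rules.

\end{document}
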